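\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{qs}[thm]{Question}

\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Int}{int}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\hN}{\widehat{N}}
\newcommand{\hM}{\widehat{M}}

\begin{document}

\title[Eggbeaters and autonomous maps without Floer theory]
{Hofer's distance from eggbeaters to autonomous maps without Floer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khanevsky proved that every compact symplectic surface of positive genus
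carries Hamiltonian diffeomorphisms arbitrarily far, in Hofer's metric, from
the autonomous ones. We give a short elementary proof. The periodic orbits
that it needs come from one explicit function of finitely many variables and
a Brouwer degree argument. The resulting estimate is sharp up to an
arbitrarily small additive constant, also on the torus.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(\Sigma,\omega)$ is a compact connected surface with an area
form; a boundary is allowed. We write $\Ham(\Sigma)$ for the group of time-one
maps of Hamiltonians supported in the interior, and $\Ham_{Aut}(\Sigma)$ for
the subset of \emph{autonomous} maps, those which can be generated by a
Hamiltonian independent of time. The group carries Hofer's metric $\dist_H$,
recalled in Section~\ref{S:action}. Polterovich and Shelukhin \cite{PS1}
conjectured that the following question has a positive answer.

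\begin{qs}
Is the function $\dist_H(\,\cdot\,,\Ham_{Aut}(\Sigma))$ unbounded on
$\Ham(\Sigma)$?
\end{qs}

They confirmed this for closed surfaces of genus at least four by means of
\emph{eggbeaters}, which are compositions of strong shears along crossing
annuli. Chor \cite{Cho} added genera two and three (see also \cite{CM}), and
Khanevsky \cite{Kha} found a shorter argument that covers every positive
genus. More recently, Grunder \cite{Gru} showed that on the torus even the
distance to maps of bounded entropy is unbounded, and Polterovich and
Shelukhin \cite{PS2} settled the case of the sphere. All of these proofs rest
on Floer theory. We give an elementary proof of Khanevsky's theorem.

\begin{thm}\label{T:main}
If $\Sigma$ has positive genus, then for every $R>0$ some $g\in\Ham(\Sigma)$
satisfies $\dist_H(g,\Ham_{Aut}(\Sigma))>R$.
\end{thm}

The plan comes from \cite{Kha}. One shears along two annuli which cross once,
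shows that every map in a large Hofer ball around the result has closed
trajectories along both annuli, and notes that orbits of a flow cannot cross.
The work lies in the middle step. In \cite{Kha} it uses Floer homology of
non-contractible loops, Usher's stability theorem for the boundary depth
\cite{Ush}, a list of orbits with their actions, and an additional energy
estimate on the torus. We replace all of this by Proposition~\ref{P:plane}, a
statement about the plane which is proved by restricting a discrete action to
two linear subspaces. Besides calculus, we use only the Brouwer degree,
Moser's theorem on area forms, and basic topology and hyperbolic geometry of
surfaces. No symplectic rigidity theorem is quoted, not even the
non-degeneracy of Hofer's metric.

The tools are classical. The discrete action is a form of Chaperon's broken
geodesics \cite{Cha}, and Lemma~\ref{L:link} is a variant of the linking
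theorems of Rabinowitz and Benci--Rabinowitz \cite{Rab,BR}. Minimax arguments
and generating functions have been used to estimate Hofer's norm since
\cite{Hof,Vit}, and coverings since \cite{LM}. A lower bound on a Hamiltonian
along a Lagrangian is used to produce non-contractible orbits in \cite{BPS},
and Ishiguro \cite{Ish} combines that result with a lift to a cylinder and a
cut-off. What appears to be new is Proposition~\ref{P:plane} and its use for
Theorem~\ref{T:main}.

\section{The Hofer metric and a discrete action}\label{S:action}

Our sign convention is $\dd H=\omega(X_H,\cdot)$, so that
$X_H=(\partial_yH,-\partial_xH)$ when $\omega=\dd x\wedge\dd y$. For
$f,g,h\in\Ham(\Sigma)$ one sets
\[
 \|f\|=\inf_G\int_0^1(\max G_t-\min G_t)\,\dd t,
 \qquad \dist_H(h,g)=\|hg^{-1}\|,
\]
where $G$ ranges over the Hamiltonians generating $f$. It is immediate that
$\|\cdot\|$ is invariant under conjugation. To \emph{concatenate} Hamiltonians
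is to run them one after another, with time rescaled so that the result is
smooth and defined for $t\in[0,1]$. The rescaling does not affect the time
integrals considered below.

\begin{lem}\label{L:link}
Let $\RR^m=V\oplus D$ be a linear splitting, and let $\Gamma$ be a closed
neighborhood of $0$ in $V$, with boundary $\partial\Gamma$ in $V$. If a smooth
function $W:\RR^m\to\RR$ is bounded below on $\Gamma$ and
$\sup_D W<\inf_{\partial\Gamma}W$, then $\inf_{\RR^m}|\nabla W|=0$.
\end{lem}

\begin{proof}
Otherwise the vector field $\nabla W/|\nabla W|^2$ is bounded. Its flow
$\theta_t$ is then complete and increases $W$ by $t$. Hence
$\theta_t(\partial\Gamma)$ misses $D$ for all $t\ge0$, and
$\theta_\tau(\Gamma)$ misses $D$ for some large $\tau$. Let $\pr$ be the
projection to $V$ along $D$. The maps $\pr\circ\,\theta_t:\Gamma\to V$,
$0\le t\le\tau$, stay at a bounded distance from the inclusion. So if
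$B\subset V$ is a large ball about $0$, none of them vanishes on the boundary
of $\Gamma\cap B$, and they all have the same degree over $0$ on this set.
But the degree is $1$ for $t=0$ and $0$ for $t=\tau$.
\end{proof}

Fix $A>\eps>0$. Let $u,v:\RR\to[-A,0]$ be smooth functions with bounded second
derivatives such that
\[
 u(0)=v(0)=-A,\qquad u(\pm\eps)=v(\pm\eps)=0 .
\]
The Hamiltonians $u(y)$ and $v(x)$ on $\RR^2$ generate the shears
\[
 \Phi_0(x,y)=(x+u'(y),\,y),\qquad \Psi_0(x,y)=(x,\,y-v'(x)).
\]

\begin{prop}\label{P:plane}
Let $K_t$ be a Hamiltonian on $\RR^2$, bounded together with its first and
second space derivatives, and let $\kappa$ be its time-one map. Suppose that
\begin{equation}\label{E:small}
 \int_0^1\Big(\sup_{\RR^2}K_t-\inf_{\{|y|\le\eps\}}K_t\Big)\dd t<A-\eps .
\end{equation}
Then for $s=1$ and for $s=-1$,
\begin{equation}\label{E:concl}
 \inf_{p\in\RR^2}\big|\Psi_0\,\kappa\,\Phi_0(p)-p-(s,0)\big|=0 .
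\end{equation}
\end{prop}

\begin{proof}
For $n\ge2$ put $H_j=\int_{(j-1)/n}^{j/n}K_t\,\dd t$, and define a function of
the $2n$ real variables $x_1,\dots,x_n,y_0,\dots,y_{n-1}$ by
\[
 W=\sum_{j=1}^{n-1}(x_j-x_n)(y_j-y_{j-1})+\sum_{j=1}^{n}H_j(x_j,y_{j-1})
   +u(y_0)+v(x_n)-sy_0 .
\]

\emph{The gradient of $W$ takes arbitrarily small values.} The subspaces
\[
 V=\{y_0=\dots=y_{n-1}\},\qquad
 D=\{x_n=y_0=0,\ \ x_j=y_{j-1}-y_j\text{ for }1\le j<n\}
\]
have dimensions $n+1$ and $n-1$ and meet only at $0$. Let $\Gamma\subset V$ be
given by $|x_n|\le\eps$, $|y_0|\le\eps$. On $D$ the first sum in $W$ equals
$-\sum x_j^2$, so
\[
 W\le-2A+\int_0^1\sup_{\RR^2}K_t\,\dd t\qquad\text{on }D.
\]
On $\Gamma$ the first sum vanishes and all the points $(x_j,y_{j-1})$ lie in
the strip $\{|y|\le\eps\}$, so
\[
 W\ge u(y_0)+v(x_n)-\eps+\int_0^1\inf_{\{|y|\le\eps\}}K_t\,\dd t
 \qquad\text{on }\Gamma .
\]
Thus $W$ is bounded below on $\Gamma$. On $\partial\Gamma$ one of $u(y_0)$,
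$v(x_n)$ vanishes, so their sum is at least $-A$. Now \eqref{E:small} gives
$\sup_DW<\inf_{\partial\Gamma}W$, and Lemma~\ref{L:link} provides a point at
which $|\nabla W|\le n^{-2}$.

\emph{Such a point is an approximate trajectory.} Set
\[
 x_0=x_n-s+u'(y_0),\qquad y_n=y_0+v'(x_n),\qquad p_j=(x_j,y_j).
\]
With this notation, for every $j=1,\dots,n$,
\[
 \frac{\partial W}{\partial y_{j-1}}=x_{j-1}-x_j+\partial_yH_j(x_j,y_{j-1}),
 \qquad
 \frac{\partial W}{\partial x_j}=y_j-y_{j-1}+\partial_xH_j(x_j,y_{j-1}).
\]
Hence $p_j-p_{j-1}=X_{H_j}(x_j,y_{j-1})+O(n^{-2})$. The field $X_{H_j}$ and
its derivative are $O(1/n)$, so
\[
 p_j=p_{j-1}+X_{H_j}(p_{j-1})+O(n^{-2}).
\]
This is Euler's method for $K$. Indeed, the flow of $K$ from time $(j-1)/n$ to
time $j/n$ has the form $q\mapsto q+X_{H_j}(q)+O(n^{-2})$ and is
$(1+O(1/n))$-Lipschitz, so the $n$ errors add up to
$\kappa(p_0)=p_n+O(1/n)$. All the implied constants depend only on $K$.

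Finally, let $p=(x_n-s,y_0)$. By the definitions of $x_0$ and $y_n$ we have
$\Phi_0(p)=p_0$ and $\Psi_0(p_n)=p+(s,0)$. As $\Psi_0$ is Lipschitz,
$\Psi_0\kappa\Phi_0(p)=p+(s,0)+O(1/n)$. Let $n\to\infty$.
\end{proof}

Condition \eqref{E:small} allows $K$ to be very negative outside the strip.
This is what will let us pass from the torus to the other surfaces.

\section{Closed trajectories near an eggbeater}\label{S:eggs}

\subsection{The obstruction}

The following is a homological form of the obstruction in \cite{Kha}. By using
four classes instead of two we avoid any appeal to $\pi_1(\Ham(\Sigma))$.

\begin{prop}\label{P:obstruction}
Let $\alpha,\beta\in H_1(\Sigma;\ZZ)$ have intersection number
$\alpha\cdot\beta\ne0$. If some isotopy from the identity to $h\in\Ham(\Sigma)$
has closed trajectories in all four classes $\pm\alpha,\pm\beta$, then $h$ is
not autonomous.
\end{prop}

\begin{proof}
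Suppose that $h$ is the time-one map of a flow. The flow followed by the
reversed isotopy is a loop of diffeomorphisms. Since $\Sigma$ is connected,
all orbits of this loop have the same homology class $c$. So the flow has
closed trajectories in the classes $c\pm\alpha$ and $c\pm\beta$. Two closed
trajectories of a flow are disjoint or lie on one embedded circle, so their
intersection number is zero. Therefore
\[
 4\,\alpha\cdot\beta
 =\big((c+\alpha)-(c-\alpha)\big)\cdot\big((c+\beta)-(c-\beta)\big)=0,
\]
a contradiction.
\end{proof}

\subsection{The eggbeater}

Let $\Sigma$ have positive genus. Scaling $\omega$ scales $\dist_H$, so we
assume that the total area is $1$. Fix $0<\eps<1/2$ and consider the annuli
\[
 N=\{|y|\le\eps\},\qquad M=\{|x|\le\eps\}
\]
in the flat torus $(\RR^2/\ZZ^2,\dd x\wedge\dd y)$. By Moser's theorem
(\cite{Mos}, and \cite{Ban} when there is a boundary), two area forms on a
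compact connected surface with the same orientation and total area differ by a
diffeomorphism. We may therefore assume that $(\Sigma,\omega)$ either is the
flat torus or is obtained from it by adding handles and removing disks away
from $N\cup M$, with $\omega=\dd x\wedge\dd y$ near $N\cup M$. The cores of $N$
and $M$ define homology classes $\alpha$ and $\beta$ with
$\alpha\cdot\beta=\pm1$.

For $A>\eps$ choose a smooth function $b:\RR\to[-A,0]$ supported in
$(-\eps,\eps)$ with $b(0)=-A$. Denote by $\bar b$ the $1$-periodic function
equal to $b$ on $[-\frac12,\frac12]$. Let $F=b(y)$ on $N$ and $P=b(x)$ on $M$,
both extended by zero to $\Sigma$, and let $\Phi,\Psi$ be their time-one maps.
Our eggbeater is
\[
 g_A=\Psi\circ\Phi .
\]

Suppose that $\dist_H(h,g_A)<A-\eps$. Write $h=\Psi f\Phi$. Then $f$ is
conjugate to $hg_A^{-1}$, so it is generated by a Hamiltonian $G$ with
\begin{equation}\label{E:G}
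 \int_0^1(\max G_t-\min G_t)\,\dd t<A-\eps,\qquad \min G_t\le0\le\max G_t .
\end{equation}
The second condition is automatic if $\Sigma$ has a boundary, and otherwise we
arrange it by subtracting a function of $t$.

\begin{prop}\label{P:orbits}
The concatenation of $F,G,P$, which generates $h$, has closed trajectories in
all four classes $\pm\alpha,\pm\beta$.
\end{prop}

It suffices to treat $\pm\alpha$. Indeed, replacing $\omega$ by $-\omega$ and
exchanging $x$ with $y$ gives the same setting with the roles of $(N,F,\alpha)$
and $(M,P,\beta)$ exchanged. The trajectories of the concatenation of
$P,G_{1-t},F$ for $-\omega$ are those of $F,G,P$ for $\omega$, run backwards.

So we fix $s=\pm1$ and look for a closed trajectory in the class $s\alpha$.

\subsection{The torus}

Apply Proposition~\ref{P:plane} with $u=v=\bar b$ and with $K$ the lift of $G$
to $\RR^2$. Condition \eqref{E:small} follows from \eqref{E:G}. The function
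of $p$ in \eqref{E:concl} is $\ZZ^2$-periodic, so it vanishes at some point.
The trajectory of that point projects to the required loop.

\subsection{The remaining surfaces}

Here we unwrap $\Sigma$ to a cylinder and absorb the extra lifts of the two
annuli into $K$.

\emph{The cylinder.}
Let $\pi:\hS\to\Sigma$ be the covering that corresponds to the cyclic subgroup
of $\pi_1(\Sigma)$ generated by the core of $N$. Its interior is an open
annulus, and $N$ lifts homeomorphically to an annulus $\hN$ around its core.
Since $N\cap M$ is a single square, exactly one component $\hM$ of
$\pi^{-1}(M)$ meets $\hN$. No nonzero multiple of $\beta$ is a multiple of
$\alpha$, so $\hM$ is a properly embedded infinite strip. It crosses $\hN$
once, and hence cuts the rest of the open annulus into two half-planes. The
lifted coordinates on $\hN\cup\hM$ therefore extend to a diffeomorphism from
$\Int\hS$ to $Z=\RR/\ZZ\times\RR$ under which
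\[
 \hN=\{|y|\le\eps\},\qquad \hM=\{|x|\le\eps\}.
\]
In these coordinates $\pi^*\omega=\rho\,\dd x\wedge\dd y$, with $\rho>0$
everywhere and $\rho=1$ on $\hN\cup\hM$. The map
$(x,y)\mapsto\big(x,\int_0^y\rho(x,r)\,\dd r\big)$ is then an area-preserving
embedding of $\Int\hS$ in $(Z,\dd x\wedge\dd y)$, equal to the identity on
$\hN\cup\hM$. We use it to regard $\Int\hS$ as an open subset of $Z$.

Write
\[
 F\circ\pi=F_0+F_1,\qquad P\circ\pi=P_0+P_1,
\]
where $F_0=b(y)$ and $P_0=\bar b(x)$ are the parts supported in $\hN$ and
$\hM$. The remainders $F_1$ and $P_1$ are \emph{non-positive and vanish on}
$\hN$.

\emph{The cut-off.}
As $\Sigma$ has negative Euler characteristic, it has a hyperbolic metric with
geodesic boundary. Lift this metric to $\hS$. Then $\hS$ is the quotient of a
closed convex subset of the hyperbolic plane by a translation $T$ along a
geodesic, and the distance from $q$ to $Tq$ tends to infinity as $q$ moves
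away from that geodesic. So for every $L$ there is a compact set
$C_L\subset\hS$ containing all loops of length at most $L$ that wind once
around $\hS$.

For a smooth function $\chi:\hS\to[0,1]$ with $|\dd\chi|\le1$, consider the
concatenation of
\begin{equation}\label{E:five}
 F_0,\qquad \chi F_1,\qquad \chi\,(G\circ\pi),\qquad \chi P_1,\qquad P_0 .
\end{equation}
The metric, the area form and, locally, the functions $F_i,P_i,G\circ\pi$ are
lifted from the compact surface $\Sigma$. Since $X_{\chi H}=\chi X_H+HX_\chi$,
the trajectories of \eqref{E:five} have length at most some $L$
\emph{independent of} $\chi$. Now fix such a $\chi$ with compact support and
equal to $1$ near $C_L$; a function of the distance to the closed geodesic
will do.

\emph{The closed trajectory.}
Let $K$ be the concatenation of the three middle terms of \eqref{E:five}. It
has compact support in $\Int\hS$, so we can extend it by zero to $Z$ and lift
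it to $\RR^2$. The terms $\chi F_1$ and $\chi P_1$ contribute nothing to the
integral in \eqref{E:small}, because they are non-positive and vanish on
$\{|y|\le\eps\}$. The term $\chi\,(G_t\circ\pi)$ takes values in
$[\min G_t,\max G_t]$. Thus \eqref{E:G} implies \eqref{E:small}, and
Proposition~\ref{P:plane} applies with $u=b$ and $v=\bar b$.

The function of $p$ in \eqref{E:concl} is $1$-periodic in $x$. For large $|y|$
it is at least $1$, since there $\Phi_0$ and $\kappa$ are the identity and
$\Psi_0$ preserves $x$. Hence it vanishes at some point, and \eqref{E:five}
has a closed trajectory $\gamma$ winding $s$ times around $Z$. All five flows
fix the complement of $\Int\hS$ pointwise, so $\gamma$ lies in $\Int\hS$.
Its length is at most $L$, so it lies in $C_L$, near which $\chi=1$.

Thus $\gamma$ follows $F_0,F_1,G\circ\pi,P_1,P_0$ in turn. The supports of
$F_0$ and $F_1$ are disjoint, as are those of $P_0$ and $P_1$. So, up to
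parametrization, $\gamma$ follows $F\circ\pi$, $G\circ\pi$, $P\circ\pi$, and
$\pi\circ\gamma$ is the required closed trajectory in the class $s\alpha$.
This proves Proposition~\ref{P:orbits}. \qed

\begin{cor}\label{C:bound}
On every surface of positive genus and area $1$,
\[
 A-\eps\le\dist_H(g_A,\Ham_{Aut}(\Sigma))\le A .
\]
\end{cor}

\begin{proof}
By Propositions~\ref{P:orbits} and~\ref{P:obstruction}, no $h$ with
$\dist_H(h,g_A)<A-\eps$ is autonomous. On the other hand, $\Phi$ is autonomous
and $\dist_H(g_A,\Phi)=\|\Psi\|\le A$.
\end{proof}

Theorem~\ref{T:main} follows by taking $A>R+\eps$.

\section{Discussion}

The estimate in \cite{Kha} is almost sharp for surfaces other than the torus,
while on the torus it loses a multiplicative constant. In
Corollary~\ref{C:bound} the gap is $\eps$ on all surfaces, and $\eps$ may be
as small as we like. The profile $b$ is an arbitrary well of depth $A$: we
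never locate the fixed points of $g_A$, and they may be degenerate.

On the torus Proposition~\ref{P:orbits} gives slightly more. Llibre and MacKay
\cite{LlM} proved that a torus homeomorphism isotopic to the identity has
positive topological entropy if it has three periodic orbits with
non-collinear rotation vectors. Hence every map within distance less than
$A-\eps$ of $g_A$ has positive entropy. This is a weak form of Grunder's
theorem \cite{Gru}.

The method needs two curves with nonzero intersection number, so it says
nothing in genus zero. Nor does it recover the stronger results of
\cite{PS1,Cho} on the distance to $k$-th powers.

\end{document}
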